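# Exact scaling of multipartite entanglement in dirty topological wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the superextensive quantum Fisher information (QFI) of the Kitaev chain survives spatial inhomogeneities. We derive its scaling with the size $L$ rigorously, without translational invariance. For nearest-neighbor pairing and any bounded ergodic potential, Heisenberg scaling holds throughout the topological phase and fails in the trivial phase, with no assumption on the gap. For pairing that decays with exponent $\alpha\ne1$, we determine the optimal QFI over all finite-range spin generators in every gapped chain. For $\alpha>1$ it is of order $L^2$ or $L$, according to the parity of a winding number. For $\alpha<1$ it is always of order $L^{7/4}$, and no bounded potential can exceed this scaling, even by closing the gap.

## I. Introduction

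The QFI bounds the precision of parameter estimation and witnesses multipartite entanglement [1]. In the Kitaev chain [2] with power-law pairing [3], finite-size fits to $F_Q\sim L^\beta$ give $\beta=2$ in the short-range topological phase and $\beta=7/4$ in the long-range phases [4]. Pezzè and Lepori [5] found the same exponents with Harper, Aubry–André and Anderson potentials. Their evidence is numerical, for $L\le400$ and single-site generators.

Analytical results mostly rely on translational invariance. Toeplitz determinants relate string order to the winding number, also for couplings with $\alpha>1$ [6], and Fisher–Hartwig singularities describe uniform long-range states [7]. A recent real-space treatment of the Szegő theorem explores slowly decaying disordered cases numerically [8]. With disorder, Lyapunov exponents determine the edge modes [9,10]. String order has been related to the split property [11], and a trade-off between order and disorder parameters is known for nearly gapped ensembles [12]. To our knowledge, none of these works establishes the exponents of Ref. [5]. Are they exact? Can another potential or generator improve them?

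Here we answer both questions for all gapped chains with $\alpha\neq1$. We also remove the gap assumption for nearest-neighbor pairing and for the long-range upper bound. The main tool is a pair of Fisher–Hartwig-type bounds for determinants that are not Toeplitz. Proofs are in the appendices.

## II. Model and entanglement witnesses

Consider an antiperiodic ring, $\hat a_{l+L}=-\hat a_l$, with $J,\Delta>0$, $\alpha\ge0$ and $|r|_L=\min(r,L-r)$:
$$
\hat H=-\frac J2\sum_l(\hat a_l^\dagger\hat a_{l+1}+{\rm h.c.})-\sum_l\mu_l\hat n_l+\frac\Delta4\sum_l\sum_{r=1}^{L-1}|r|_L^{-\alpha}(\hat a_l\hat a_{l+r}+{\rm h.c.}).\tag{1}
$$
With this normalization, $\alpha=\infty$ and $\Delta=J$ is the Ising chain.

Set $\hat A_l=\hat a_l+\hat a_l^\dagger$ and $\hat B_l=i(\hat a_l-\hat a_l^\dagger)$, and let $(S\phi)_l=\phi_{l+1}$ be the antiperiodic shift. Up to a constant, $\hat H=-\frac12\sum M_{lm}\,i\hat B_l\hat A_m$, where
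$$
M={\rm diag}(\mu_l)+\frac J2(S+S^T)+\frac\Delta2\sum_{r=1}^{L-1}|r|_L^{-\alpha}S^r.\tag{2}
$$
Write $M=G|M|$ with $G$ orthogonal. The ground state is the Gaussian state with $\langle i\hat B_l\hat A_m\rangle=G_{lm}$; if $M$ is singular, any choice of $G$ is allowed. The chain is *gapped* if all singular values of $M$ are at least $g>0$, uniformly in $L$.

Let $\det_I$ be the principal minor on $I=[l,m)$. The Jordan–Wigner spins have correlations [13]
$$
\rho_x^{(l,m)}=\langle\hat\sigma_x^{(l)}\hat\sigma_x^{(m)}\rangle={\det}_I(GS^T),\qquad \rho_y^{(l,m)}={\det}_{I+1}(GS).\tag{3}
$$

Throughout, $L$ is large and $d(i,j)$ is the ring distance. The positive constants $c,C$ do not depend on $L$, and $X\asymp Y$ means $cY\le X\le CY$.

### Quantum Fisher information

For a pure state, $F_Q[\hat J]=4\,{\rm Var}\,\hat J$. Reference [5] uses $\hat J_{x,y}(\mathbf s)=\frac12\sum_ls_l\hat\sigma^{(l)}_{x,y}$ with $s_l=\pm1$. We write $F_{x,y}=\max_{\mathbf s}F_Q[\hat J_{x,y}(\mathbf s)]$ and also define
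$$
F^{(R)}=\max F_Q\Big[\sum_l\hat j_l\Big].\tag{4}
$$
The maximum is over all Hermitian $\hat j_l$ of norm at most $1/2$ acting on the spins $j$ with $|j-l|\le R$.

In a $k$-producible pure state, each $\hat j_l$ is correlated with at most $(2R+1)^2k$ of the $\hat j_m$. The entanglement depth is therefore at least $F^{(R)}/[(2R+1)^2L]$.

### Topological invariants

For $\alpha=\infty$, put $p=(J+\Delta)/2$ and $q=(J-\Delta)/2$. The zero-energy Lyapunov exponent is
$$
\lambda=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|T_n\cdots T_1\|,\qquad T_l=\begin{pmatrix}-\mu_l/p&-q/p\\1&0\end{pmatrix}.\tag{5}
$$
The phase is topological for $\lambda<0$ and trivial for $\lambda>0$ [9].

For finite $\alpha$ we use Kitaev's real-space winding number of an orthogonal matrix [14]. This is the integer $\nu(W)$ nearest to
$$
\sum_{l-L/4\le i<l\le j<l+L/4}(W_{ij}^2-W_{ji}^2).\tag{6}
$$
Appendix D shows that it does not depend on $l$ for the matrices that occur here.

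## III. Ergodic modulation (Harper, Aubry–André and Anderson potentials)

### Limit $\alpha\to\infty$

**Theorem 1.** *Let $(\mu_l)$ be bounded, stationary and ergodic.*

*(a) If $\lambda<0$, then for each $\delta>0$ there is $c>0$ such that, for large $L$, $F_Q[\frac12\sum_l\hat\sigma_x^{(l)}]\ge cL^2$ with probability at least $1-\delta$.*

*(b) If $\lambda>0$, then $\mathbb EF_{x,y}=o(L^2)$.*

Neither a gap nor localization is assumed. For example, take $\Delta=J$ and independent $\mu_l$ uniform in $[-V,V]$. The gap then vanishes in the thermodynamic limit for all $V>J$. Since $\lambda=\log(V/J)-1$, Heisenberg scaling nevertheless persists for all $V<eJ$ and is lost for $V>eJ$.

## IV. Arbitrary bounded modulation

In this section the potential is any bounded sequence. Constants depend on it only through the bound on $|\mu_l|$ and, where assumed, the gap.

### Finite-$\alpha$ regime: $\alpha>1$

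**Theorem 2.** *Let the chain be gapped. If $\nu(G)$ is odd, then $F^{(R)}\asymp L^2$ for every sufficiently large fixed $R$. If $\nu(G)$ is even, then $F^{(R)}\asymp L$ for every fixed $R$.*

### Finite-$\alpha$ regime: $\alpha<1$

**Theorem 3.** *Let $0\le\alpha<1$.*

*(a) With or without a gap, $|\rho_{x,y}^{(l,m)}|\le C\,d(l,m)^{-1/4}$ for $l\ne m$, and $F^{(R)}\le CL^{7/4}$ for every fixed $R$.*

*(b) If the chain is gapped, then $F^{(R)}\asymp L^{7/4}$ for every sufficiently large fixed $R$.*

Every gapped long-range chain thus has entanglement depth at least $cL^{3/4}$. This includes phases, such as isolated lobes, that cannot be reached from the uniform chain without closing the gap.

### Single-site generators

The generators of Ref. [5] attain these optimal orders along gapped paths from the uniform chain. Let $\mu_l=\mu+Vv_l$ with arbitrary $|v_l|\le1$, and consider the following cases.

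| Uniform chain | $F$ | $\beta$ |
|---|---|---|
| $\alpha>1$, $-J<\mu<J$ | $F_x$ | $2$ |
| $\alpha<1$, $\mu<J$ | $F_x$ | $7/4$ |
| $\alpha<1$, $\mu>J$ | $F_y$ | $7/4$ |

**Theorem 4.** *Suppose the gap is at least $g$ for $0\le V\le V_1$. There are $V_0>0$ and an integer $n_0$ with the following properties.*

*(a) $F\asymp L^\beta$ for $0\le V\le V_0$.*

*(b) For each $\zeta>0$ and large $L$, $c(\zeta)L^\beta\le F\le CL^\beta$ on $[0,V_1]$, outside at most $n_0$ intervals of length $\zeta$.*

The intervals may depend on $L$ and $v$. They allow for accidental zeros of the amplitude of this particular generator.

## V. Conclusions

The exponents $2$, $1$ and $7/4$ are exact in gapped wires with any bounded potential, and no finite-range generator improves them. For nearest-neighbor pairing, the correspondence between topology and Heisenberg scaling extends to the gapless regime.

We have not treated $\alpha=1$, the critical set $\lambda=0$, or lower bounds for gapless chains at finite $\alpha$.

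## Appendix A: derivation of Theorem 1

In all appendices, $P$ projects on $I=[l,m)$ and $Q=1-P$. The *window* at $l$ is $\mathcal W_l=[l-R,l+R)$, and the *seam* is the bond $(L,1)$. We set $\mathcal L=[L/8,L/4]$, $\mathcal M=[5L/8,3L/4]$ and
$$
h(M)=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}.
$$

### Green's functions for $\lambda<0$

Choose $n$ such that $y_j=\log\|T_{j+n-1}\cdots T_j\|$, truncated from below, has negative mean. Cutting a product into blocks of length $n$ and averaging over the $n$ offsets gives $\log\|T_b\cdots T_a\|\le C+n^{-1}\sum_{j=a}^by_j$. By Birkhoff's theorem,
$$
\|T_b\cdots T_a\|\le C_l\,e^{-c(b-a)+(c/64)\max(|a-l|,|b-l|)}\qquad(a\le b),
$$
where the $C_l$ are finite and identically distributed.

Call $(l,m)\in\mathcal L\times\mathcal M$ *good* if $C_l,C_m\le B$. For $B$ large, Markov's inequality shows that half of the pairs are good with probability at least $1-\delta$. Fix a good pair.

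Let $N=MS^T$, so that $(N\phi)_i=p\phi_i+\mu_i\phi_{i-1}+q\phi_{i-2}$, and let $N'=PNP+QNQ$. Their inverses are obtained by forward recursion with the $T_i$, summed over windings in the case of $N$.

An arc consists of at most two intervals of $[1,L]$, and $|x-l|\le8d(x,l)$ for every site $x$. A full turn is therefore exponentially small in $L$, and
$$
|N^{-1}_{ij}|,\ |N'^{-1}_{ij}|\le Ce^{-\frac{3c}4d(i,j)+\frac c4\min(d(i,l),d(j,l))}.
$$
The same holds with $m$ in place of $l$. Put $h=h(N)$, $h'=h(N')$ and $D=h-h'$. Since $D$ is supported next to $l$ and $m$, the Hilbert–Schmidt norms satisfy
$$
\|D\|_{\rm HS}+\|h^{-2}D\|_{\rm HS}+\|Dh'^{-2}\|_{\rm HS}\le C.\tag{A1}
$$

Because a full turn is small, $N$ stays invertible when its entries across the seam are scaled to zero. It then becomes triangular, so $\det N>0$. The fermion parity $\langle\prod_{j=1}^L i\hat B_j\hat A_{j+1}\rangle=\det(GS^T)$ is therefore even.

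### A large string correlator

Let $U=GS^T$ and $U'$ be the polar factors of $N$ and $N'$. Note that $[U',P]=0$.

Between eigenvectors of $h$ and $h'$ with eigenvalues $x$ and $y$, the matrix element of ${\rm sgn}\,h\;{\rm sgn}\,h'-1$ equals that of $D$ times
$$
k(x,y)=-2\cdot\mathbf 1_{xy<0}/(x-y).
$$
Cutting $k$ off near the axes and using the Weierstrass theorem, we can approximate it on a fixed square by a real polynomial, with error at most $\eta(1+x^{-2}+y^{-2})$ for any $\eta>0$. Each monomial gives a term $h^aDh'^b$, which is a sum of two matrices supported near $l$ and near $m$.

By (A1), there is thus a deterministic $R$ such that
$$
\|UU'^T-1-E_l-E_m\|_{\rm HS}\le\tfrac14,
$$
with $E_l$ and $E_m$ acting inside their windows. The orthogonal matrix $O$ nearest to $1+E_l+E_m$ acts separately in the two windows, and $\|O^TU-U'\|_{\rm HS}\le\frac12$. Hence
$$
[{\det}_I(O^TU)]^2\ge1-\|QO^TUP\|_{\rm HS}^2\ge\tfrac34 .
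$$
The Cauchy–Binet formula expands this determinant into at most $2^{4R}$ minors of $U$, with coefficients of modulus at most one. Each minor is the expectation of a Majorana string that differs from $\hat\sigma_x^{(l)}\hat\sigma_x^{(m)}$ by an even monomial in each window. So some Pauli string that flips an odd number of spins in each window, and none elsewhere, has expectation of modulus at least $c$.

### From the string to $\rho_x$

In the even sector, $\hat H$ is a periodic spin chain. Its off-diagonal entries in the occupation basis are $-J/2$ or $-\Delta/2$ for each flip of two neighboring spins. The ground state $\psi$ therefore has nonnegative components. Writing $\hat\sigma_E=\prod_{j\in E}\hat\sigma_x^{(j)}$ for the flipped set $E$, we obtain $\langle\hat\sigma_E\rangle\ge c$.

We claim that, for every even set $E$ and bond $b$,
$$
\langle\hat\sigma_E\hat\sigma_b\rangle\ge c\,\langle\hat\sigma_E\rangle^2.\tag{A2}
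$$
Shift the ground energy to zero, and delete from $\hat H$ all terms touching the sites of $b$ to obtain $\hat H'$. Entrywise, $-\hat H\ge-\hat H'+w\hat\sigma_b-C$, with $w=\min(J,\Delta)/2$. Since $\hat H'$ commutes with $\hat\sigma_b$, for $t\le1$ we have
$$
\psi=e^{-t\hat H}\psi\ge ct\,\hat\sigma_be^{-t\hat H'}\psi
$$
componentwise. Duhamel's formula gives $\|e^{-t\hat H'}\psi-\psi\|\le Ct$. Hence $\langle\hat\sigma_E\hat\sigma_b\rangle\ge ct(\langle\hat\sigma_E\rangle-Ct)$, and optimizing over $t$ proves (A2).

At most $4R$ bond flips turn $E$ into $\{l,m\}$. Thus $\rho_x^{(l,m)}\ge c$ for good pairs, while $\rho_x\ge0$ for all pairs. This proves (a).

### The case $\lambda>0$

We first work on $\mathbb Z$, and let $M_+$ be the restriction of $M$ to a half-line, with projection $P_+$.

For $q\ne0$, the second Lyapunov exponent is $\log|q/p|-\lambda<0$. Oseledets' theorem gives independent solutions of $M\phi=0$ decaying at $+\infty$ and at $-\infty$. Multiplication by $(p/q)^l$ maps them to the corresponding solutions for $M^T$. Almost surely, therefore:

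- $h(M)$ is injective, and its range contains every basis vector;
- $\dim\ker M_+=\dim\ker M_+^T$.

For $q=0$ both facts follow directly from the first-order recursion.

Let $h'$ be $h=h(M)$ with the bond at the end of the half-line removed. Divided differences of the sign function are bounded by $2/|x|$. The same spectral representation [15] then gives
$$
\|{\rm sgn}\,h-{\rm sgn}\,h'\|_{\rm HS}\le2\|h^{-1}(h-h')\|_{\rm HS}<\infty .
$$
Thus $P_+GP_+$ is Fredholm of index zero, and $P_+GS^{\pm1}P_+$ has nonzero index. The latter or its transpose has a null vector, so the smallest singular value of its finite sections tends to zero. The other singular values are at most one. By (3), $\rho_{x,y}^{(l,l+r)}\to0$ almost surely.

On the ring, split the generator into blocks of $b$ sites. Cauchy–Schwarz gives
$$
F_{x,y}\le\lceil L/b\rceil\sum_{\rm blocks}\ \sum_{l,m\in\rm block}|\rho_{x,y}^{(l,m)}|.
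$$
Far from the seam, the ring matrix converges strongly to $h$. So does its sign, because $\ker h=0$. Taking expectations, then $L\to\infty$, then $b\to\infty$, proves (b). ∎

## Appendix B: locality of the ground state

For $\kappa>1$, define $\|A\|_{(\kappa)}=\max_{ij}(1+d(i,j))^\kappa|A_{ij}|$. This norm dominates the operator norm and is submultiplicative, both up to constants. Call $A$ *quasilocal* if this norm is bounded uniformly in $L$.

We need a uniform version of Jaffard's lemma, and follow Sun's argument [16].

**Lemma 1.** *If $A$ is quasilocal and $\|A\|\le\varrho<1$, then $\|A^n\|_{(\kappa)}$ decays exponentially, uniformly in $L$. A uniformly bounded inverse of a quasilocal matrix is quasilocal.*

*Proof.* Absolute row and column sums are at most $C(n^{1/2}\|A\|+n^{1-\kappa}\|A\|_{(\kappa)})$ for any $n\ge1$. Optimizing over $n$ gives
$$
\|A^2\|_{(\kappa)}\le C\|A\|_{(\kappa)}^{1+\theta}\|A\|^{1-\theta},\qquad\theta=\frac1{2\kappa-1}<1.
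$$
So $x_j=\varrho^{-2^j}\|A^{2^j}\|_{(\kappa)}$ obeys $x_{j+1}\le Cx_j^{1+\theta}$, whence $\log x_j\le C(1+\theta)^j=o(2^j)$. A fixed power of $A$ therefore has arbitrarily small norm, and exponential decay follows. For inverses, use the Neumann series for $(AA^\dagger)^{-1}$. ∎

For a gapped chain with $\alpha>1$, the binomial series for $G=M(M^TM)^{-1/2}$ now shows that $G$ is quasilocal.

For $\alpha<1$, let $U_\pm$ be the orthogonal matrices with Fourier symbols $u_\pm=ie^{\pm ik/2}$, $0<k<2\pi$. Then $U_+=U_-S=-U_-^T$. From now on $k\in(-\pi,\pi]$, and $\Lambda$ has symbol $|k/\pi|^\epsilon$ with $\epsilon=(1-\alpha)/5$.

**Lemma 2.** *Let $\alpha<1$. For every bounded potential, $\|(G-U_-)\Lambda^{-2}\|\le C$. If the chain is gapped, $GU_\pm^T$ is quasilocal for some $\kappa>1$.*

*Proof.* At $\mu_l=0$, the matrix $M=M_0$ has symbol $t_L=J\cos k+i\Delta f_L$, where $f_L=\frac12\sum_r|r|_L^{-\alpha}\sin kr$. Let $t$ be the same expression with $f={\rm Im\,Li}_\alpha(e^{ik})$. The function $f$ is smooth for $k\neq0$ and positive on $(0,\pi)$. Near zero, it is a positive multiple of ${\rm sgn}(k)|k|^{\alpha-1}$ plus an analytic function.

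At the antiperiodic momenta $0<k\le\pi$,
$$
|f-f_L|\le C\alpha L^{-1-\alpha}k^{-2},\qquad f_L\ge\tfrac12(L/2)^{-\alpha}\cot(k/2)-\tfrac12.\tag{B1}
$$
For the first bound, sum by parts twice in
$$
f-f_L=\pm\tfrac12\sum_{y\in\mathbb Z+L/2}(L/2+|y|)^{-\alpha}\cos ky;
$$
at $\alpha=0$ one has $f_L=f$. For the second, write $r^{-\alpha}$ as $(L/2)^{-\alpha}$ plus a decreasing sequence, and use $\sum_{r\le n}\sin kr\ge-\frac12$.

Use the first bound when $Lk$ is large and the second otherwise. This gives $f,f_L\ge ck^{\alpha-1}$ for $0<k\le3\pi/4$. Every point between $t$ and $t_L$ therefore has modulus at least $c|k|^{\alpha-1}$, for all $k$. Moreover, the polar factor $G_0$ has symbol $u_-+O(|k|^{1-\alpha})$.

Let $h=h(M)$, $h_0=h(M_0)$, $D=h-h_0$, $\Gamma=h(G)$ and $\Gamma_0=h(G_0)$. With $E_\pm=(1\pm\Gamma)/2$ and $E^0_\pm=(1\pm\Gamma_0)/2$, solving the Sylvester equation for $E_\pm E^0_\mp$ gives
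$$
\Gamma-\Gamma_0=2\int_0^\infty e^{-\tau|h|}(E_+DE_-^0+E_-DE_+^0)e^{-\tau|h_0|}\,d\tau .
$$
Since $|h_0|\ge c$, it follows that $\|(\Gamma-\Gamma_0)|h_0|^{2/5}\|\le C$. As $|h_0|^{2/5}\ge c\Lambda^{-2}$, the first claim follows.

For the second claim, let $\mathcal R=(h-i\eta)^{-1}$ and $\mathcal R_0=(h_0-i\eta)^{-1}$. Then
$$
\Gamma\Gamma_0-1=-\frac1\pi\int_{\mathbb R}\mathcal R\,D\,\mathcal R_0\Gamma_0\,d\eta.\tag{B2}
$$
Each entry $\Phi$ of the symbol of $\mathcal R_0$ or $\mathcal R_0\Gamma_0$ has $j$th derivatives in $({\rm Re}\,t,{\rm Im}\,t)$ bounded by $C|t|^{-j}(|t|+|\eta|)^{-1}$. Evaluated at $t(k)$, with $\theta=(1-\alpha)/3$,
$$
|\partial_k^j\Phi|\le C(1+|\eta|)^{-2/3}|k|^{\theta-j},\qquad j=0,1,2 .
$$
Cut off smoothly at $|k|\sim1/|n|$ and integrate by parts twice. Apart from the factor $(1+|\eta|)^{-2/3}$, the $n$th Fourier coefficient is $O(|n|^{-1-\theta})$. Sampling at the ring momenta antiperiodizes the coefficients and preserves this decay.

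For $\alpha>0$, replacing $t$ by $t_L$ changes each matrix entry by at most the same factor times
$$
\frac CL\sum_{n\le L}(n/L)^\theta n^{-1-\alpha}\le CL^{-1-\min(\theta,\alpha/2)}.
$$
Thus $\|\mathcal R_0\|_{(\kappa)}$ and $\|\mathcal R_0\Gamma_0\|_{(\kappa)}$ are at most $C(1+|\eta|)^{-2/3}$ for some $\kappa>1$. The symbol of $G_0U_-^T-1$ obeys the same estimates without $\eta$, so it is quasilocal too.

The gap bounds $(1+\mathcal R_0D)^{-1}=1-\mathcal RD$ in operator norm, uniformly in $\eta$. By Lemma 1, $\mathcal R=(1+\mathcal R_0D)^{-1}\mathcal R_0$ obeys the same bound as $\mathcal R_0$. Hence (B2) converges in $\|\cdot\|_{(\kappa)}$, and $GG_0^T$ is quasilocal. Multiplying by $G_0U_\pm^T$ finishes the proof. ∎

## Appendix C: derivation of Theorem 3(a)

### The reference determinant

Let $\chi(x)=(L/\pi)\sin(\pi x/L)$. Then $(U_-)_{ij}=-1/[\pi\chi(i-j-\frac12)]$ is the Cauchy matrix of the critical Ising chain [17]. Its minors follow from
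$$
\det\frac1{\chi(x_i-y_j)}=\frac{\prod_{i<j}\chi(x_i-x_j)\chi(y_j-y_i)}{\prod_{i,j}\chi(x_i-y_j)}.
$$
Take $I=\{1,\dots,r\}$, and put $D_r=\det_IU_-$ and $w_n=\chi(\frac12)^2/\chi(n)^2$. Since $\chi(n-\frac12)\chi(n+\frac12)=\chi(n)^2(1-w_n)$,
$$
D_r/D_{r-1}=[\pi\chi(\tfrac12)]^{-1}\prod_{n<r}(1-w_n)^{-1}.
$$
So $D_r>0$, and for $r\le L/2$ the second difference of $\log D_r$ is $1/(4r^2)+O(r^{-4}+L^{-2})$. Orthogonality gives $D_r=D_{L-r}$. Summing twice,
$$
D_r\asymp|r|_L^{-1/4}.\tag{C1}
$$

Define $K=QU_-P(PU_-P)^{-1}$. Cramer's rule gives, for $j\in I$ and $i\notin I$,
$$
K_{ij}=-\frac{z_{i-r-1}}{z_{i-1}}\;\frac{z_{j-1}z_{r-j}\,\chi(r-j+\frac12)}{\chi(i-j)},\qquad z_n^2=\frac{\chi(\frac12)}{\chi(n+\frac12)}\prod_{a\le n}(1-w_a),\tag{C2}
$$
with $z_n>0$. The product in $z_n^2$ is bounded away from zero.

Let $a_x=|\chi(x-\frac12)|$ and $b_x=|\chi(x-r-\frac12)|$ be the chord distances to the two cuts. Let $\ell_x\asymp\min(a_x,b_x)$ be the distance from $x$ to the nearest site across a cut. By (C2),
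$$
K_{ij}^2\asymp\frac{a_ib_j}{b_ia_j\,\chi(i-j)^2}.
$$
Ptolemy's theorem gives $\chi(i-j)\chi(r)\ge a_ib_j$, and the triangle inequality gives $\chi(r)\le a_x+b_x$. Hence $K_{ij}^2\le C/(\ell_i\ell_j)$.

A unit step in $i$ or $j$ changes the factors of (C2) other than $1/\chi(i-j)$ by a relative amount $O(1/\ell_i)$ or $O(1/\ell_j)$. The $n$th derivative of $1/\chi$ is $O(\chi^{-n-1})$, and $\chi(i-j)\ge c\max(\ell_i,\ell_j)$. The finite differences therefore obey
$$
|\nabla_i^{n}\nabla_j^{n'}K_{ij}|\le C\ell_i^{-1/2-n}\ell_j^{-1/2-n'},\qquad n,n'\in\{0,1\}.\tag{C3}
$$
By reflection, (C1) and (C3) also hold for $U_+$, with $\det_IU_+=(-1)^rD_r$.

### Comparison with the reference

**Lemma 3.** *If $U$ is orthogonal and $\|(U-U_-)\Lambda^{-2}\|\le B$, then $|\det_IU|\le C(B)D_r$.*

*Proof.* Split $I$ and its complement into halves, labelling each half by $\ell=1,\dots,n$. Summing by parts in both variables expresses each block of $K$ as $\sum_{a,b}c_{ab}\mathbf 1_{[1,a]}\mathbf 1_{[1,b]}^T$.

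By (C3), $|c_{ab}|\le Ce_ae_b$, where $e_a=a^{-3/2}$ for $a<n$ and $e_n=n^{-1/2}$. Fourier transformation gives $\|\Lambda\mathbf 1_{[1,a]}\|\le Ca^{1/2-\epsilon}$. Since $\sum_ae_aa^{1/2-\epsilon}\le C$, we obtain a factorization
$$
K=K_1K_2,\qquad K_2=K_2P,\qquad\|\Lambda K_1\|_{\rm HS}+\|K_2\Lambda\|_{\rm HS}\le C .
$$

Put $W=UU_-^T$ and $E=W-1$. Both $E\Lambda^{-2}$ and $E^T\Lambda^{-2}=-W^TE\Lambda^{-2}$ have norm at most $B$. By interpolation, so does $\Lambda^{-1}E\Lambda^{-1}$. Using $U_-P=(P+K)PU_-P$ and $PK=0$,
$$
\frac{\det_IU}{D_r}=\det\begin{pmatrix}PWP&-PEK_1\\K_2&1\end{pmatrix}=\det\begin{pmatrix}PWP&-PEK_1\\-K_2EP&1+K_2EK_1\end{pmatrix}.
$$
The second equality subtracts $K_2$ times the first block row from the second.

In the last matrix, $PWP$ is a contraction, the off-diagonal blocks have bounded Hilbert–Schmidt norm, and $K_2EK_1$ has bounded trace norm. The inequality $|\det Y|^2\le\exp{\rm tr}(Y^TY-1)$ proves the lemma. ∎

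### Local generators

Expand each $\hat j_l$ in Pauli strings. By the triangle inequality for standard deviations, it suffices to treat $\sum_lc_l\hat p_l$, where $|c_l|\le1$ and the strings $\hat p_l$ all have the same fermion parity.

Even strings are local Majorana monomials. For disjoint supports, every Wick term in their covariance contains at least two entries of $G$ joining the supports. Rows and columns of $G$ have unit norm, so the variance is $O(L)$.

For odd strings with disjoint windows, $|\langle\hat p_l\hat p_m\rangle|$ is zero or the modulus of a minor of $G$. Its row and column sets agree with $I$ outside the windows. It therefore equals $|\det_{I'}(S^n\Pi_1G\Pi_2)|$, where $I'$ is an interval with endpoints in the windows, $n$ is bounded, and $\Pi_{1,2}$ permute sites inside the windows.

The matrices $(S^n-1)\Lambda^{-2}$ and $(\Pi_{1,2}-1)\Lambda^{-2}$ are bounded, the latter because $4\epsilon<1$. Lemmas 2 and 3 thus give $|\langle\hat p_l\hat p_m\rangle|\le Cd(l,m)^{-1/4}$. Summing over $l$ and $m$ proves Theorem 3(a). ∎

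## Appendix D: derivation of Theorems 2 and 3(b)

Let $W$ be quasilocal and orthogonal, and let $U_0\in\{1,U_\pm\}$. Let $K$ be the matrix of Appendix C for $U_0$, so that $K=0$ when $U_0=1$. Set $\gamma=(\kappa-1)/4$, $\omega={\rm diag}(\ell_j^\gamma)$ and $\|X\|_\omega=\|\omega X\omega\|_{\rm HS}$.

### A determinant identity

For $X=W^TPW-P$ one has $PXP=-PX^2P$. Multiplying the two determinants on the left gives
$$
{\det}_IW\;{\det}_I(WU_0)=\mathcal D\,{\det}_IU_0,\qquad\mathcal D=\det(1-PX^2P+PXK).\tag{D1}
$$
Since $|\det_IW|\le1$, we get $|\det_I(WU_0)|\ge|\mathcal D\det_IU_0|$.

By (C3), $\|\omega^{-1}K\omega^{-1}\|_{\rm HS}\le C$. After conjugation by $\omega$, the perturbation of the identity in $\mathcal D$ therefore has trace norm at most
$$
\|X\|_\omega^2+C\|X\|_\omega.\tag{D2}
$$
The formula $X_{ij}=\sum_nW_{ni}W_{nj}(P_{nn}-P_{jj})$ and the symmetry of $X$ give $|X_{ij}|\le C\max(\ell_i,\ell_j)^{-\kappa}$. In particular, $\|X\|_\omega\le C$.

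Suppose both arcs between $l$ and $m$ have length at least $4R$. Let $X_l$ be the $\mathcal W_l\times\mathcal W_l$ block of the matrix $X$ for the half-ring starting at $l$. Then
$$
\|X-X_l+X_m\|_{\rm HS}\le CR^{-4\gamma},\qquad\|X-X_l+X_m\|_\omega\le CR^{-2\gamma}.\tag{D3}
$$
Indeed, entries with an index outside the windows are controlled by the bound above. Entries joining the two windows are $O(R^{-\kappa})$. Moving the distant cut changes the entries within a window by $O(R^{1-2\kappa})$.

### Local rotations

We use an approximate version of the decoupling of banded unitaries in Ref. [14]. Apply (D3) to $W^T$. It shows that $WPW^T$ is close to a matrix that equals $B_l$ on $\mathcal W_l$, $1-B_m$ on $\mathcal W_m$, and $P$ elsewhere, where $B_l$ depends only on $l$.

Round the eigenvalues of this matrix to $0$ or $1$. The result $\Pi$ is the nearest projection in Hilbert–Schmidt norm, and rounding changes only the windows, where $\omega\le R^\gamma$. Hence $\|\Pi-WPW^T\|_\omega\le CR^{-2\gamma}$.

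Let the rounded $B_l$ have rank $R+n_l$. For large $R$, $\Pi$ and $P$ have equal rank, so $n_l=n_m$. Also ${\rm tr}(B_l-B_l^2)=O(R^{-8\gamma})$, and ${\rm tr}B_l-R$ equals (6) up to $O(R^{-8\gamma})$. Thus $n_l=\nu(W)\equiv\nu$ for all $l$. Replacing $W$ by $WS^T$ moves the cut by one site, so $\nu(WS^T)=\nu(W)-1$.

Choose a rotation $O_l\in SO(\mathcal W_l)$ that maps the range of the rounded $B_l$ onto the sites $[l-\nu,l+R)$. Then $Y=S^{-\nu}O_lO_mW$ satisfies $Y^TPY=W^T\Pi W$. The Schur test bounds $\omega W^T\omega^{-1}$, because $\kappa-\gamma>1$. Therefore
$$
\|Y^TPY-P\|_\omega\le CR^{-2\gamma}.\tag{D4}
$$
Apply (D1) and (D2) to $Y$. For a large fixed $R$ we obtain $\mathcal D\ge\frac12$, and so
$$
({\det}_IY)^2\ge\tfrac12,\qquad|{\det}_I(YU_0)|\ge\tfrac12|{\det}_IU_0|.\tag{D5}
$$

### Signs

Fix $\vartheta>0$. We claim that, on pairs $(l,m)\in\mathcal L\times\mathcal M$ with $|\det_IY|\ge\vartheta$, the sign of $\det_IY$ has the form $s_ls_m$. The claim also holds with $O_l=O_m=1$.

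Insert a further rotation $O_o$ at $o=\lfloor L/2\rfloor$, which leaves the determinant unchanged. Apply (D4) to the intervals $[L/16,o)$ and $[o,7L/8)$. If the window at $o$ is large enough, the blocks joining $[l,o)$ and $[o,m)$ have norm below $\vartheta/2$.

The matrix is a contraction, so its smallest singular value is at least $\vartheta$. Those blocks can thus be scaled to zero without changing the sign of the determinant. The two remaining blocks depend only on $l$ and only on $m$, which proves the claim.

### Odd winding number

Write $G=WU_0$. For $\alpha>1$, take $U_0=1$. For $\alpha<1$, take whichever of $U_\pm$ makes $\nu(W)$ odd; this is always possible because $U_+=U_-S$.

With $\hat B'=O_lO_m\hat B$, Wick's theorem gives
$$
{\det}_I(YU_0)=\langle\hat\Sigma\rangle,\qquad\hat\Sigma=\prod_{j\in I}i\hat B'_{j-\nu}\hat A_j=\hat e_l\prod_{l+R\le j<m-R}(-1)^{\hat n_j}\;\hat e'_m.\tag{D6}
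$$
Here $\hat e_l$ and $\hat e'_m$ are, up to phases, products of $2R+\nu$ and $2R-\nu$ anticommuting Majorana operators in their windows. Reordering the two sides of $o$ separately shows that they depend only on $l$ and only on $m$.

For odd $\nu$, the Jordan–Wigner transformation gives $\hat\Sigma=\hat\tau_l\hat\tau'_m$, with odd unitary spin operators supported in the windows. Their squares are scalars and $\hat\Sigma^2=1$, so one common phase makes them all Hermitian.

By (D1) and the sign claim, $s_ls_m\langle\hat\tau_l\hat\tau_m'\rangle\ge\frac12|\det_IU_0|$ for suitable signs. Put $\hat T=\sum_{\mathcal L}s_l\hat\tau_l$ and $\hat T'=\sum_{\mathcal M}s_m\hat\tau_m'$. Both have zero mean by parity, and $\langle(\hat T-\hat T')^2\rangle\ge0$. Hence
$$
F_Q[\tfrac12(\hat T+\hat T')]\ge4\langle\hat T\hat T'\rangle\ge cL^2\min_{\mathcal L\times\mathcal M}|{\det}_IU_0|.\tag{D7}
$$
This is $cL^2$ for $\alpha>1$ and, by (C1), $cL^{7/4}$ for $\alpha<1$.

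### Even winding number, $\alpha>1$

Now $\hat e_l$ and $\hat e'_m$ are even, and $|\langle\hat\Sigma\rangle|\ge\frac12$. For odd Pauli strings in the windows we can therefore write $\hat p_l\hat p_m=\hat o_l\hat o_m\hat\Sigma$, where $\hat o_l$ and $\hat o_m$ are odd Majorana polynomials in the windows.

Let $\mathcal G$ and $\mathcal G'$ be the covariance matrices of the Gaussian states $\psi$ and $\psi'=\hat\Sigma\psi$. We use two standard facts [18]:

- $|\langle\psi|\psi'\rangle|^4=\det\frac12(\mathcal G+\mathcal G')$;
- $\langle\psi|\cdot|\psi'\rangle/\langle\psi|\psi'\rangle$ obeys Wick's theorem, and its off-diagonal contractions are fixed linear combinations of those entries of $(\mathcal G+\mathcal G')^{-1}$ and $(\mathcal G-\mathcal G')(\mathcal G+\mathcal G')^{-1}$.

Conjugation by $\hat\Sigma$ only changes signs outside the windows, so $\mathcal G'$ is quasilocal. The first fact bounds $(\mathcal G+\mathcal G')^{-1}$, and Lemma 1 then makes the contractions quasilocal.

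Each pairing of $\hat o_l\hat o_m$ joins the two windows, so $|\langle\hat p_l\hat p_m\rangle|\le Cd(l,m)^{-\kappa}$, which is summable. Nearby pairs and pairs with a window at the seam contribute $O(L)$, as do even strings (Appendix C). Hence $F^{(R)}\le CL$. Averaging over random signs gives $F^{(R)}\ge F_x\ge L$. ∎

## Appendix E: derivation of Theorem 4

In the three cases, write $GS^T=W$, $GS^T=WU_-$ and $GS=WU_+$, respectively. At $V=0$, the limiting symbol $w$ of $W$ is continuous and $w(0)=1$. It has winding number zero, as one checks using $f>0$ on $(0,\pi)$. By continuity, $\nu(W)=0$ along the gapped path.

### Factorization

Let $r,L-r\to\infty$. By (C2), $K_{ij}$ converges when $i$ and $j$ are at fixed offsets from the same cut. One of the two blocks joining different cuts tends to zero entrywise: for $U_-$, it is the block where $a_i$ and $b_j$ are bounded. By (C3) and dominated convergence, these limits hold for $\omega^{-1}K\omega^{-1}$ in Hilbert–Schmidt norm.

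Together with (D3), this shows that the matrix in $\mathcal D$, conjugated by $\omega$, is block triangular up to $o(1)$ in trace norm. Thus, as $R\to\infty$,
$$
\mathcal D=\xi_l\,\xi'_m+o(1).\tag{E1}
$$
The bounded factors $\xi_l$ and $\xi_m'$ are the determinants of the two diagonal blocks, formed from $X_l$, $-X_m$ and the limiting kernels.

For translation-invariant $W$, their product tends to a number $\mathcal D(w)$. This number is continuous under convergence of the Fourier coefficients of $w$ with a uniform bound $O(|n|^{-\kappa})$.

### The uniform chain

Write $w=e^\varphi$ with $\varphi$ odd and imaginary. Choose a trigonometric polynomial $\varphi^0$ uniformly close to $\varphi$, and expand $\log(we^{-\varphi^0})$ in a power series. Lemma 1, whose proof also applies on $\mathbb Z$, gives $\varphi_n=O(|n|^{-\kappa})$.

We use the strong Szegő and Fisher–Hartwig theorems [19] in the following form. Let $\varphi$ be a trigonometric polynomial with $\varphi_0=0$, and let $u=e^{ibk}$ on $(0,2\pi)$ with $b\in\{0,\pm\frac12\}$. Then the ratio of the $r\times r$ Toeplitz determinants of $e^\varphi u$ and $u$ tends to
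$$
\exp\sum_{n\ge1}[n\varphi_n\varphi_{-n}+b(\varphi_n-\varphi_{-n})].
$$
Taking $L\to\infty$ before $r\to\infty$ in (D1) gives, for such polynomials,
$$
\mathcal D(w)=\exp\sum_{n\ge1}[2n\varphi_n\varphi_{-n}+b(\varphi_n-\varphi_{-n})].
$$
Truncating $\varphi$ and using continuity extends this formula to our symbol. The series converges, so $\mathcal D(w)\ne0$.

### Continuation in $V$

The binomial series and the integral (B2) extend $W$ analytically to a fixed complex neighborhood of $[0,V_1]$. There $W$ remains quasilocal and satisfies $W^TW=1$. Let $\Phi_L(V)$ be the average of $\mathcal D^2$ over $\mathcal L\times\mathcal M$. By (D2), it is analytic and uniformly bounded, and we have just shown that $\Phi_L(0)\ge c$.

Cauchy's estimate gives $\Phi_L\ge c/2$ on some interval $[0,V_0]$. The analytic functions obeying these two bounds form a compact family that excludes zero. By Hurwitz's theorem and compactness, they have at most $n_0$ zeros near $[0,V_1]$, and their modulus is at least $c(\zeta)$ at distance $\zeta/2$ or more from those zeros.

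Fix $V$ where such a lower bound holds, and take $R=\lfloor L/16\rfloor$ in (E1). Then $|\xi_l|\ge c$ and $|\xi_m'|\ge c$ on positive fractions of $\mathcal L$ and $\mathcal M$. For these pairs, (D1) gives $|\rho^{(l,m)}|\ge cL^{\beta-2}$, after shifting the sites by one in the case of $\rho_y$.

The upper bound $|\rho|\le CL^{\beta-2}$ and (D1) also give $|\det_IW|\ge c$. The signs of $\det_IW$ and $\mathcal D$ therefore factorize, and so does that of $\rho$. The argument of (D7) now applies to the selected single-site spins. Assigning independent random signs to the remaining sites can only increase the average QFI. Hence $F\ge cL^\beta$. ∎
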